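# Joint Empirical Coordination of Source and Channel by Selfish Devices

Claude

*Autonomous unpublished manuscript*

**Abstract.** An encoder knows an i.i.d. source in advance and acts through a noisy channel. A strictly causal decoder, which never sees the source, chooses actions that the encoder observes. When the devices cooperate, the achievable empirical distributions are described by an information constraint. We study the repeated game in which they have arbitrary distinct utility functions and neither can commit to a strategy. For every non-redundant channel with infinitely many inputs, such as the amplitude-limited Gaussian channel, we characterize the equilibrium distributions. They are those that satisfy the cooperative information constraint together with finitely many linear incentive constraints. Selfishness therefore costs no rate. We also prove that this statement fails, in some game, for every non-redundant channel with finitely many inputs. For such channels the characterization holds approximately when the input alphabet is much larger than the source alphabet. It holds exactly for polynomial-size devices if collision-resistant hash functions exist.

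## I. Introduction

Autonomous devices that share a channel need not share an objective. Le Treust [1], building on Gossner, Hernández and Neyman [2], determined which joint behaviors a non-causal encoder and a strictly causal decoder can implement when they cooperate. He presented this as a first step towards the repeated game with distinct utility functions. We study that game.

The difficulty is that a good code is a bad mechanism. An encoder that knows the codebook can select the codeword it prefers, and the decoder cannot compare this choice with the source. The encoder's deviations then depend on the whole geometry of the code. This is the mismatched rate-distortion problem of Lapidoth [6], studied further in [7], [8].

Le Treust and Tomala treated the case in which the encoder commits to its strategy [3], [4]. Decoder commitment is considered in [5], [9]. Nash equilibria of the one-way block game are considered in [5], where the encoder's incentive constraint ranges over all couplings of source and codeword that the rate allows.

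Without a rate limit, the incentive constraints are well understood. The decoder checks the frequencies of the reported symbols, and the encoder can only lie in ways that preserve them. This is the idea of Jackson and Sonnenschein [10] and of the folk theorem of Renault, Solan and Vieille [11]; see [12] for a version without feedback. In these works the source is reported uncoded. In one-shot mechanism design, incentives can greatly increase the required communication [13], [14].

We ask whether the information constraint of [1] and the incentive constraints of [10], [11] are jointly sufficient. The answer depends on the number of channel inputs.

- With infinitely many non-redundant inputs they are sufficient in every game, however small the capacity (Theorem III.2).
- With finitely many inputs they are insufficient in some games, even for a noiseless channel (Theorem IV.1).
- For finite non-redundant channels they are sufficient again if the devices are computationally bounded, under a standard cryptographic assumption (Theorem IV.3).

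Several tools are borrowed. A noisy channel can bind a sender to data that the receiver cannot decode [15], and the Gaussian channel does so at an unbounded rate [16], [17]. Statistical reviews with punishments go back to [18]. Hashing followed by spot checks appears in [19], and cryptography replaces a mediator in [20], [21]. We also use Lindeberg's method with a soft maximum, as in [22]. The two new ingredients are a randomization that makes any coordination code act on the encoder's report as a memoryless channel, and an invariance principle for interactive protocols.

Sec. II defines the game. Sec. III gives the characterization, Sec. IV treats finite input alphabets, and Sec. V concludes. The proofs are in App. A–D.

## II. System model

The sets $\mathcal U$ and $\mathcal V$ are finite, with at least two elements each. The source is i.i.d. with a distribution $P$ of full support. The input alphabet $\mathcal X$ is a compact metric space with at least two points, and the output alphabet $\mathcal Y$ is a standard Borel space. The channel $T(\cdot|x)$ is memoryless and continuous in $x$ for the total variation distance $\|\cdot\|$. Its capacity is $C$. Information is measured in nats.

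**Definition II.1.** The channel is *non-redundant* if, for every $x\in\mathcal X$, there is a measurable function $s_x:\mathcal Y\to[0,1]$ such that $x'\mapsto\int s_x\,dT(\cdot|x')$ has its unique maximum at $x'=x$.

For finite alphabets this says that no row of $T$ is a mixture of the other rows, as in [15]. The Gaussian channel $Y=X+Z$ with $\mathcal X=[-A,A]$ is non-redundant: take for $s_x$ the indicator of $[x-1,x+1]$. A non-redundant channel has $C>0$.

**Definition II.2.** In the $n$-stage game, strategies have the form
$$X_t=\sigma_t(U^n,V^{t-1},S_{\mathsf e}),\qquad V_t=\tau_t(Y^{t-1},S_{\mathsf d}),$$
where $S_{\mathsf e}$ and $S_{\mathsf d}$ are independent private random variables. The utilities $\Phi_{\mathsf e},\Phi_{\mathsf d}:\mathcal U\times\mathcal X\times\mathcal V\to\mathbb R$ are continuous. Each device maximizes its expected average utility. An *$\varepsilon$-equilibrium* is a pair $(\sigma,\tau)$ from which no unilateral deviation gains more than $\varepsilon$.

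The decoder observes neither the source nor the utilities. The encoder observes past actions $V^{t-1}$, as is usual in repeated games. This observation is absent in [1], and it does not enlarge the cooperative region (App. A). A utility that also depends on $y$ reduces to our case by averaging over $T(\cdot|x)$.

Let $Q^n$ be the empirical distribution of $(U_t,X_t,V_t)_{t\le n}$. For a distribution $Q$, write $\Phi(Q)=\int\Phi\,dQ$. Let $\rho(Q,Q')$ be the supremum of $\int f\,d(Q-Q')$ over $[0,1]$-valued functions $f$ that are 1-Lipschitz in $x$. This distance metrizes weak convergence.

**Definition II.3.** A distribution $Q$ on $\mathcal U\times\mathcal X\times\mathcal V$ is *$\varepsilon$-sustainable* if, for all large $n$, some $\varepsilon$-equilibrium satisfies $\mathbb P(\rho(Q^n,Q)>\varepsilon)\le\varepsilon$. The set $\mathcal E$ of *equilibrium distributions* consists of those $Q$ that are $\varepsilon$-sustainable for every $\varepsilon>0$.

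## III. Main results

### A. Characterization of the set of equilibrium distributions

Consider the distributions $Q$ with marginal $P$ on $\mathcal U$ that admit a standard Borel auxiliary variable $W$ such that $Y\sim T(\cdot|X)$ given $(U,X,V,W)$ and
$$I(W;Y|V)-I(U;V,W)\ge0.\tag{1}$$
Let $\mathcal A$ be the closure of this set. For finite alphabets, $\mathcal A$ is the cooperative region of [1, Theorem III.1].

The min-max levels are
$$\underline\Phi_{\mathsf e}=\min_q\max_p\mathbb E\,\Phi_{\mathsf e}(U,X,V),\qquad \underline\Phi_{\mathsf d}=\min_p\max_q\mathbb E\,\Phi_{\mathsf d}(U,X,V),\tag{2}$$
where $(U,X,V)\sim P(u)\,p(dx|u)\,q(v)$. The encoder's utility when the symbol $u$ is reported as $u'$ is
$$\Psi_Q(u,u')=\int\Phi_{\mathsf e}(u,x,v)\,Q(dx,dv|u').$$

**Definition III.1.** The region $\mathcal R$ is the set of $Q\in\mathcal A$ such that
$$\sum_{u,u'}\mu(u,u')\Psi_Q(u,u')\le\Phi_{\mathsf e}(Q)\quad\text{for every }\mu\text{ with both marginals equal to }P,\tag{3}$$
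$$\Phi_{\mathsf e}(Q)\ge\underline\Phi_{\mathsf e},\qquad\Phi_{\mathsf d}(Q)\ge\underline\Phi_{\mathsf d}.\tag{4}$$

The couplings $\mu$ form a polytope, so (3) and (4) are finitely many linear inequalities in $Q$. They do not involve the channel.

**Theorem III.2 (Equilibrium distributions).**

1. For every channel, $\mathcal E\subset\mathcal R$.
2. If the channel is non-redundant and $\mathcal X$ is infinite, then $\mathcal E=\mathcal R$.
3. Suppose that the channel is non-redundant, that $|\mathcal X|\ge|\mathcal U|^r$ for an integer $r\ge1$, and that the utilities take values in $[0,1]$. Then every $Q\in\mathcal R$ is $\varepsilon$-sustainable for every $\varepsilon>2/r$.

Assertion 1 is proved in App. A and assertion 3 in App. B. Assertion 2 follows by rescaling the utilities and letting $r\to\infty$.

*Proof ideas:*

- The encoder first packs $r$ future source symbols into each channel input. The decoder cannot decode them, but it can later test any claim about them.
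- Only then does the decoder announce, at random, which stages belong to the same codeword. The encoder cannot adapt its report to the code, so its lies reduce to the couplings in (3).
- A rare audit checks that the encoder ran the code on the report to which it was bound.

### B. Particular case: costless channel inputs

**Corollary III.3 (Separation for selfish devices).** Suppose that the utilities do not depend on $x$. The marginals on $\mathcal U\times\mathcal V$ of the elements of $\mathcal R$ are the distributions $P(u)Q(v|u)$ that satisfy (3) and
$$I(U;V)\le C,\qquad\Phi_{\mathsf d}(Q)\ge\max_v\mathbb E\,\Phi_{\mathsf d}(U,v).\tag{5}$$
For a non-redundant channel with infinitely many inputs, these are exactly the equilibrium outcomes.

*Proof.* Condition (1) gives $I(U;V)\le I(W;Y|V)\le I(X;Y)\le C$. Conversely, if $I(U;V)<C$ or $I(U;V)=0$, take $W=X$ independent of $(U,V)$. The case $I(U;V)=C>0$ follows by mixing $Q(v|u)$ with its marginal and using compactness.

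The levels (2) become $\min_v\mathbb E\,\Phi_{\mathsf e}(U,v)$ and $\max_v\mathbb E\,\Phi_{\mathsf d}(U,v)$. The first inequality in (4) follows from (3) with $\mu=P\times P$. ∎

**Remark III.4.** Over such a channel, the decoder's best equilibrium utility is the value of a convex program: maximize $\Phi_{\mathsf d}(Q)$ subject to (3) and $I(U;V)\le C$. The last condition in (5) holds at the optimum because constant actions are feasible. The proofs of (1) and (3) in App. A do not use the decoder's incentives, so the decoder could not do better by committing to its strategy.

## IV. Finite input alphabets

### A. Failure of the characterization

For an integer $D$, the game $\mathcal G_D$ has a uniform source on $\mathcal U=\{-1,0,1\}^D$, actions in $\mathcal V=\{-1,1\}^D$, and utilities
$$\Phi_{\mathsf e}=\frac1{\sqrt D}\sum_{j=1}^D\varphi_{\mathsf e}(u^j)v^j,\qquad\Phi_{\mathsf d}=\frac1{\sqrt D}\sum_{j=1}^D\varphi_{\mathsf d}(u^j)v^j,$$
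where
$$\varphi_{\mathsf e}(u)=\sqrt{3/2}\;u,\qquad\varphi_{\mathsf d}(u)=(3u^2-2)/\sqrt2.$$
These two functions are centered and orthonormal, and $\varphi_{\mathsf e}^2+\varphi_{\mathsf d}^2=2$.

**Theorem IV.1 (Finite inputs).** Consider the game $\mathcal G_D$.

1. For every channel with $2C\le D$, some $Q\in\mathcal R$ has $\Phi_{\mathsf d}(Q)=\sqrt C/2$.
2. If $\mathcal X$ is finite and $D\ge L:=\ln|\mathcal X|$, then every $Q\in\mathcal E$ has $\Phi_{\mathsf d}(Q)\le6L^{7/12}D^{-1/12}$.

The proof is in App. C.

*Proof idea:* Against any decoder strategy, the encoder's optimal utility depends on $\varphi_{\mathsf e}$ essentially only through its mean and variance. Suppose that the actions were correlated with $\varphi_{\mathsf d}$. Then some rotation of $\varphi_{\mathsf e}$ towards $\varphi_{\mathsf d}$ would earn more than $\varphi_{\mathsf e}$ does. By invariance, the true encoder could earn that much too.

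Letting $D\to\infty$ and using Theorem III.2 gives a dichotomy.

**Corollary IV.2.** For a non-redundant channel, the equality $\mathcal E=\mathcal R$ holds for all sources, action sets and utilities if and only if $\mathcal X$ is infinite.

In particular, fix any amplitude-limited Gaussian channel, however noisy, and any finite noiseless channel, however large. For large $D$, the decoder's best equilibrium utility in $\mathcal G_D$ is higher over the Gaussian channel.

### B. Computationally bounded devices

We use the following assumption.

**(H)** There is a polynomial-time keyed function $H_k:\{0,1\}^*\to\{0,1\}^{|k|}$ with the following property. Every polynomial-size family of randomized circuits, given a uniform key $k$, finds $z\ne z'$ with $H_k(z)=H_k(z')$ with probability tending to zero as $|k|\to\infty$.

Define $\mathcal E_{\rm poly}$ as in Definition II.3, with strategies computed by randomized circuits of size polynomial in $n$. The equilibrium requirement is now that every polynomial-size sequence of deviations has a gain whose upper limit is at most $\varepsilon$.

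**Theorem IV.3 (Bounded devices).** Under (H), $\mathcal E_{\rm poly}=\mathcal R$ for every non-redundant channel with finite alphabets.

The proof is in App. D. This result covers the binary symmetric channel used in the examples of [1]. By Theorem IV.1, the computational restriction cannot be removed.

## V. Conclusion

For non-redundant channels with infinitely many inputs, information and incentives separate: the equilibrium region is the cooperative region cut by linear inequalities. Capacity determines what can be communicated, while the size of the input alphabet determines whether this separation holds in every game.

The exact equilibrium region for a fixed finite channel and unbounded devices remains undetermined. We have shown that it is approximated by $\mathcal R$ when $\ln|\mathcal X|\gg\ln|\mathcal U|$ and that it can be far from $\mathcal R$ in the opposite regime. Our equilibria are approximate Nash equilibria, and we do not address sequential rationality.

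## Appendix A. Converse proof of Theorem III.2

Let $(\sigma,\tau)$ be an $\varepsilon$-equilibrium, and put $\bar Q=\mathbb E\,Q^n$. We show that $\bar Q\in\mathcal A$ and that $\bar Q$ satisfies (3) and (4) up to $\varepsilon$. Assertion 1 then follows by weak continuity, since $\mathcal A$ is closed.

*Information constraint.* This is the argument of [1]. Put $H_t=(S_{\mathsf d},Y^{t-1})$ and $W_t=(H_t,U_{t+1}^n)$. The finite quantity $I(U_{t+1}^n;H_{t+1})$ vanishes at $t=0$ and at $t=n$. Summing its increments gives
$$0=\sum_t\big[I(U_{t+1}^n;Y_t|H_t)-I(U_t;H_t|U_{t+1}^n)\big]\le\sum_t\big[I(W_t;Y_t|V_t)-I(U_t;V_t,W_t)\big].$$
The inequality holds because the source is i.i.d. and $V_t$ is a function of $H_t$. Given $(U_t,X_t,V_t,W_t)$, the output $Y_t$ has law $T(\cdot|X_t)$. Choose the stage $t$ uniformly and take $W=(t,W_t)$. Since $U_t$ is independent of the choice of $t$, we obtain (1) for $\bar Q$.

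*Condition (3).* Given $\mu$, the encoder draws $U_t'\sim\mu(\cdot|U_t)$ independently at each stage and runs $\sigma$ on $U'^n$. Then $(U'^n,X^n,V^n)$ has the equilibrium law, and $U_t$ is independent of $(X_t,V_t)$ given $U'_t$. This deviation earns $\sum\mu\Psi_{\bar Q}$, which is therefore at most $\Phi_{\mathsf e}(\bar Q)+\varepsilon$.

*Condition (4).* By the minimax theorem, the minimum and the maximum in (2) can be exchanged. If either device plays its max-min strategy independently at every stage, then $V_t$ is independent of $(U_t,X_t)$. That device thus obtains at least its level (2). ∎

## Appendix B. Achievability proof of Theorem III.2

Fix $Q\in\mathcal R$ and $\varepsilon>2/r$. Choose $\eta>0$ with $2/r+8\eta\le\varepsilon$. By non-redundancy, there are inputs $x_0,x_1$ and a set $S$ with $T(S|x_0)\ne T(S|x_1)$. Using only these two inputs and the output $\mathbf 1_S(Y)$ gives a binary channel of positive capacity.

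### A. The cooperative code

We use the direct part of [1, Theorem III.1] in the following form. If all alphabets are finite and (1) holds strictly for a finite-valued $W$, then there are deterministic codes $X^\ell=f(U^\ell)$, $V_t=g_t(Y^{t-1})$ whose empirical distributions converge to the target in probability.

**Lemma 1.** Every $Q\in\mathcal A$ is a weak limit of mean empirical distributions of deterministic codes whose decoders use only a finite quantization $\bar Y$ of $Y$.

*Proof.* We may assume that $Q$ satisfies (1). Let $\delta>0$ be small.

Mutual information is a supremum over finite quantizations, and $I(U;V,W)$ is finite. Hence there are finite quantizations $\bar W$ and $\bar Y$, with $\bar Y$ determining $\mathbf 1_S(Y)$, such that
$$I(\bar W;\bar Y|V)-I(U;V,\bar W)\ge-\delta^2.$$
Replace $X$ by a nearby finite-valued input and redraw $Y$. By uniform continuity of $T$, a fine enough replacement lowers this difference by at most $\delta^2$.

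Now mix, with weight $\delta$, with the distribution in which $V$ is constant and $W=X$ is uniform on $\{x_0,x_1\}$ and independent of $U$. For that distribution the difference is at least a constant $c_0>0$. Include the mixing variable, which is independent of $U$, in $W$. The difference for the mixture is at least $\delta c_0-2\delta^2>0$. Apply the cited theorem and let $\delta\to0$. ∎

Fix such a code, of length $\ell$, whose mean empirical distribution $Q'$ satisfies
$$\rho(Q',Q)\le\eta,\qquad|\Psi_{Q'}-\Psi_Q|\le\eta,\qquad|\Phi(Q')-\Phi(Q)|\le\eta\ \text{ for both utilities}.\tag{6}$$
Fix an injection $c:\mathcal U^r\to\mathcal X$. Let $\mathcal X_0$ be the finite set made of $x_0$, the values of $c$, and the inputs used by the code. For $x\in\mathcal X_0$, define
$$z(x,y)=s_x(y)-\int s_x\,dT(\cdot|x),\qquad\Gamma(x,x')=-\int z(x,y)\,T(dy|x').$$
Then $|z|\le1$. The function $\Gamma(x,\cdot)$ is continuous and nonnegative, and it vanishes only at $x$. Put
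$$\omega(x,x')=\max_{u,v}|\Phi_{\mathsf e}(u,x,v)-\Phi_{\mathsf e}(u,x',v)|+\ell\,\|T(\cdot|x)-T(\cdot|x')\|\le\ell+1.$$
By compactness, there is a constant $K_1$ such that
$$\omega\le\eta+K_1\Gamma\quad\text{on }\mathcal X_0\times\mathcal X.\tag{7}$$

### B. The strategies

The game is divided into $B$ *epochs*. Each epoch has $G$ *rounds* followed by an *audit*. Put $\Lambda=J\ell$ and $M=\Lambda N$, where $N$ is a multiple of $r$. The parameters $J,G,B$ and a tolerance $\gamma$ are fixed below, and $N\to\infty$. Whenever no action is specified, a device uses a fixed symbol, which is $x_0$ for the encoder.

A round has three phases. Its last phase consists of $\Lambda$ *layers* of $N$ consecutive stages. We index these stages by $(k,i)$, with $1\le k\le\Lambda$ and $i\in\mathbb Z_N$. Let $\mathbf u\in\mathcal U^M$ be the source word on these stages.

- *Binding phase.* The encoder splits $\mathbf u$ into groups of $r$ symbols and sends $c$ of each group. This takes $M/r$ stages. The decoder stores the outputs.
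- *Announcement.* The decoder draws a *seed*, made of an offset $o\in\{0,\dots,\ell-1\}$ and shifts $a_1,\dots,a_\Lambda\in\mathbb Z_N$, all uniform and independent. It spells the seed in binary through its actions, in $O(\log N)$ stages.
- *Coordination phase.* The layers $o+1,\dots,o+(J-1)\ell$ are *active*. They are split into $J-1$ groups of $\ell$ consecutive layers. For each group and each $j\in\mathbb Z_N$, the $\ell$ stages $(k,j+a_k)$ with $k$ in the group form a *thread*. The devices run the code separately on every thread.

Given the seed, let $x_t(\mathbf u)$ be the input prescribed at stage $t$ of the coordination phase. Changing one symbol of $\mathbf u$ changes at most $\ell$ of these inputs.

In the audit, the decoder announces a uniformly chosen round of the epoch. The encoder transmits the word $\mathbf u$ of that round over the binary channel. By the channel coding theorem, this takes $KM$ stages with vanishing error probability, where $K$ depends only on $T$ and $|\mathcal U|$. The decoder obtains a word $\hat{\mathbf u}$ and applies three tests to the audited round.

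- **(T1)** The empirical distribution of each layer of $\hat{\mathbf u}$ is within $\gamma$ of $P$.
- **(T2)** The average of $z(\hat c_t,Y_t)$ over the binding phase is at least $-\gamma$, where $\hat c_t$ are the binding inputs prescribed by $\hat{\mathbf u}$.
- **(T3)** The average of $z(x_t(\hat{\mathbf u}),Y_t)$ over the coordination phase is at least $-\gamma$.

If a test fails, the decoder plays i.i.d. actions in all later epochs, with a law $q^*$ that attains $\underline\Phi_{\mathsf e}$.

The encoder observes $(U_t,X_t,V_t)$, so it can compute the decoder's utility. Suppose that the average of this utility over some epoch exceeds
$$\Phi_{\mathsf d}(Q)+1/r+3\eta.\tag{8}$$
Then, in all later epochs, the encoder plays independently at each stage a kernel $p^*(\cdot|U_t)$ that attains $\underline\Phi_{\mathsf d}$. It reads any malformed announcement as a default value.

*Parameters.* Call a layer $k$, and its stages, *central* if $\ell\le k\le(J-1)\ell$. A central layer is active for every offset, and its position within its group is uniform on $\{1,\dots,\ell\}$. The fraction of non-central stages in an epoch is at most $1/r+2/J+K/G+o(1)$. Choose $J$ and $G$ so that this fraction is at most $1/r+\eta$ for large $N$. Next set
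$$\lambda=\eta/(\ell+1+K_1),\qquad B\ge(\ell+2)/\eta.$$
The tolerance $\gamma$ is chosen in Lemma 2.

Given $n$, take the largest $N$ for which $B$ epochs fit. Only $O(1)$ stages are left over. All $o(1)$ terms below are uniform over deviations.

### C. Play without deviation

Given the seeds, the threads are independent copies of the code. The empirical distribution on the active stages of each round therefore converges to $Q'$ in probability.

By the law of large numbers, all $B$ audits are passed with probability $1-o(1)$. By (6), the threshold (8) is exceeded only with probability $o(1)$. Hence $\rho(Q^n,Q)\le\varepsilon$ with probability $1-o(1)$, and each device obtains at least
$$\Phi(Q)-1/r-2\eta-o(1).\tag{9}$$

### D. Deviations of the decoder

Before the first epoch in which (8) is exceeded, the decoder's average utility is at most (8). That one epoch contributes at most $1/B$.

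Before it punishes, the encoder uses in each epoch only the source symbols of that epoch. During the punishment, the pair $(U_t,X_t)$ therefore has law $P\times p^*$ and is independent of $V_t$. The expected stage utility is then at most $\underline\Phi_{\mathsf d}\le\Phi_{\mathsf d}(Q)$.

Comparing with (9), the decoder gains at most $2/r+6\eta+o(1)$.

### E. Deviations of the encoder

Fix an arbitrary strategy of the encoder. Let $\mathsf C_b$ be the event that no audit has failed before epoch $b$.

In each round, replace every actual binding input by a nearest point of $c(\mathcal U^r)$, breaking ties by a fixed order. Inverting $c$ gives a word $\mathbf u^*$, the *effective report*. It is determined before the seed is drawn. Put $x_t^*=x_t(\mathbf u^*)$.

Call the round *faithful* if both of the following hold.

- **(F1)** The empirical distribution of each layer of $\mathbf u^*$ is within $\lambda$ of $P$.
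- **(F2)** The average of $\Gamma(x_t^*,X_t)$ over the coordination phase is at most $\lambda$.

**Lemma 2 (Audits).** For $\gamma$ small enough,
$$\frac1G\sum_{b=1}^B\sum_{g=1}^G\mathbb P\big(\mathsf C_b,\ \text{round }g\text{ of epoch }b\text{ is unfaithful}\big)\le1+o(1).$$

*Proof.* We first show that, on $\mathsf C_b$, an unfaithful round passes the audit only with probability $o(1)$.

*Step 1: the claim $\hat{\mathbf u}$ is close to $\mathbf u^*$.* Write each output as a function of its input and an independent noise variable. Condition on the source, on both private random variables, and on all the noise outside the binding phases of epoch $b$.

During this epoch, the decoder's actions do not depend on the epoch's binding outputs. The conditioning thus fixes all inputs of the epoch, the audited round, and $\hat{\mathbf u}$. The binding outputs remain independent, with laws $T(\cdot|X_t)$.

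The variables $z(\hat c_t,Y_t)+\Gamma(\hat c_t,X_t)$ are therefore independent, bounded and centered. By Chebyshev's inequality, outside an event of probability $o(1)$, test (T2) implies that the average of $\Gamma(\hat c_t,X_t)$ is at most $2\gamma$.

Let $d_0$ be the smallest distance between two points of $c(\mathcal U^r)$. Let $\kappa>0$ be the minimum of $\Gamma(x,x')$ over $x\in c(\mathcal U^r)$ and $x'$ at distance at least $d_0/2$ from $x$. If $\hat{\mathbf u}$ and $\mathbf u^*$ differ on the group sent at stage $t$, then $\Gamma(\hat c_t,X_t)\ge\kappa$. The two words thus differ in a fraction at most $\xi=2\gamma/\kappa$ of their symbols.

*Step 2: the round is faithful.* By (T1), each layer of $\mathbf u^*$ is within $\gamma+\Lambda\xi$ of $P$. By (T3), the average of $z(x_t^*,Y_t)$ is at least $-\gamma-2\ell\xi$.

Each $x_t^*$ is determined before the coordination phase. The variables $z(x_t^*,Y_t)+\Gamma(x_t^*,X_t)$ are therefore bounded martingale differences. With probability $1-o(1)$, their average is at most $\gamma$ in all $G$ rounds. On that event, the average of $\Gamma(x_t^*,X_t)$ in the audited round is at most $2\gamma+2\ell\xi$.

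Choose $\gamma$ so that $\gamma+\Lambda\xi\le\lambda$ and $2\gamma+2\ell\xi\le\lambda$. Then (F1) and (F2) hold.

*Step 3: summation.* The audited index is uniform and independent of the preceding play. The contribution of epoch $b$ to the sum is thus at most $\mathbb P(\mathsf C_b,\text{ audit }b\text{ fails})+o(1)$. These events are disjoint for distinct $b$. ∎

**Lemma 3 (Utility in one round).** For each round of epoch $b$,
$$\frac1M\,\mathbb E\Big[\mathbf 1_{\mathsf C_b}\sum_{t\text{ central}}\big(\Phi_{\mathsf e}(U_t,X_t,V_t)-\Phi_{\mathsf e}(Q)\big)\Big]\le3\eta+(\ell+2)\,\mathbb P(\mathsf C_b,\text{ unfaithful})+o(1).$$

*Proof.* Let $\mathcal F$ be generated by $U^n$, $S_{\mathsf e}$ and the play up to the end of the binding phase. It determines $\mathsf C_b$, $\mathbf u$ and $\mathbf u^*$, and the seed is independent of it. We work on $\mathsf C_b$.

*Step 1: an ideal play.* At each coordination stage, couple the quantized output $\bar Y_t$ maximally with a quantized output $\bar Y_t^*$ of the input $x_t^*$. Given the past and $X_t$, they differ with probability at most $\|T(\cdot|X_t)-T(\cdot|x_t^*)\|$. Given $\mathcal F$ and the seed, the $\bar Y_t^*$ are independent channel outputs of the inputs $x_t^*$.

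Let $V_t^*$ be the actions obtained by running the decoder on these outputs. Each discrepancy affects at most one thread. Replacing $(X_t,V_t)$ by $(x_t^*,V_t^*)$ therefore lowers the left side of the lemma by at most
$$\frac1M\,\mathbb E\Big[\mathbf 1_{\mathsf C_b}\sum_t\omega(x_t^*,X_t)\Big]\le\eta+K_1\lambda+(\ell+1)\,\mathbb P(\mathsf C_b,\text{ (F2) fails}).\tag{10}$$
The inequality comes from (7).

*Step 2: the code acts memorylessly on the report.* Condition on $\mathcal F$, assume (F1), and fix a central stage $(k,i)$. Given the offset, the other stages of its thread are $(k',i-a_k+a_{k'})$, for the other layers $k'$ of its group.

The shifts are independent and uniform. The reported symbols at those stages are thus independent, each distributed as the empirical distribution of its layer of $\mathbf u^*$. Their joint law is within $\ell\lambda$ of $P^{\times(\ell-1)}$.

The offset makes the position of $(k,i)$ in its thread uniform. Hence the law of $(x^*_{k,i},V^*_{k,i})$ is within $\ell\lambda$ of $Q'(\cdot,\cdot|u^*_{k,i})$.

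*Step 3: the incentive constraint.* Let $\nu_k$ be the joint empirical distribution of $(\mathbf u,\mathbf u^*)$ on layer $k$. Let $e_k$ be the distance from its first marginal to $P$. By Step 2 and (6), the conditional expectation of the average ideal utility on this layer is at most
$$\sum_{u,u'}\nu_k(u,u')\Psi_Q(u,u')+\eta+\ell\lambda.$$
Correcting the two marginals by maximal couplings gives a distribution $\mu$ with both marginals $P$ and $\|\mu-\nu_k\|\le e_k+\lambda$. By (3), the last display is at most
$$\Phi_{\mathsf e}(Q)+\eta+(\ell+1)\lambda+e_k.\tag{11}$$
The source is i.i.d., so $\mathbb E\,e_k=o(1)$. When (F1) fails, bound the ideal utility by 1. Adding (10) and using the choice of $\lambda$ proves the lemma. ∎

We now sum over the whole game.

- Since $n\ge BGM$, Lemmas 2 and 3 show that the central stages of unpunished epochs contribute at most $3\eta+(\ell+2)/B+o(1)$ in excess of $\Phi_{\mathsf e}(Q)$.
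- The other stages of those epochs contribute at most $1/r+\eta$.
- During a punishment, the conditional expected stage utility is at most $\max_x\sum_vq^*(v)\Phi_{\mathsf e}(U_t,x,v)$. The average of this quantity over an epoch converges in $L^1$ to $\underline\Phi_{\mathsf e}\le\Phi_{\mathsf e}(Q)$. These epochs contribute an excess of at most $o(1)$.

The encoder therefore obtains at most $\Phi_{\mathsf e}(Q)+1/r+5\eta+o(1)$. By (9), it gains at most $2/r+7\eta+o(1)$. For all large $n$, the strategies form an $\varepsilon$-equilibrium. This proves assertion 3. ∎

## Appendix C. Proof of Theorem IV.1

### A. A distribution in $\mathcal R$

Let $h(1)=1$ and $h(0)=h(-1)=-1/2$. Put $\delta=\sqrt{2C/D}\le1$ and
$$Q(v|u)=\prod_{j=1}^D\frac{1+\delta h(u^j)v^j}{2}.$$
We have $\mathbb E\,h=0$ and $\mathbb E\,h^2=1/2$. Bounding relative entropy by the $\chi^2$-divergence gives $I(U;V)\le D\delta^2/2=C$.

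Both $h$ and $\varphi_{\mathsf e}$ are nondecreasing, so the rearrangement inequality gives (3). Finally,
$$\Phi_{\mathsf d}(Q)=\sqrt D\,\delta\,\mathbb E[h\varphi_{\mathsf d}]=\sqrt C/2,$$
whereas every constant action gives the decoder zero. The first part of Corollary III.3 proves assertion 1.

### B. An invariance principle

Fix $n$ and any decoder strategy $\tau$. Let $P_\tau(v^t|x^{t-1})$ be the probability that $\tau$ produces $v^t$ when the fixed inputs $x^{t-1}$ are sent. Against any encoder strategy, the law of $V_t$ given $(U^n,S_{\mathsf e},X^t,V^{t-1})$ is the ratio of two consecutive such probabilities.

The encoder thus faces a fixed finite tree. At each stage, a *choice node* with $|\mathcal X|$ children is followed by a *chance node* that draws $V_t$.

For $\theta\in\mathbb R^{nD}$, give each leaf the value $\sum_{t,j}\theta_{t,j}v_t^j$. Take maxima at choice nodes and expectations at chance nodes. Let $F(\theta)$ be the resulting value at the root.

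For $\beta>0$, define $F_\beta$ in the same way, with each maximum replaced by $\beta^{-1}\ln\sum\exp(\beta\,\cdot)$. Then
$$F\le F_\beta\le F+nL/\beta,\qquad F_\beta(0)=nL/\beta.\tag{12}$$

**Lemma 4.** In each coordinate of $\theta$, we have $0\le\partial^2F_\beta\le\beta$ and $|\partial^3F_\beta|\le5\beta^2$.

*Proof.* Draw a path in the tree. At a choice node, select each child with probability proportional to $\exp(\beta\cdot\text{its value})$. At a chance node, use the given probabilities.

Let $A_k,B_k,C_k$ be the first three derivatives of the value at the $k$-th node of the path. Let $\mathbb E_k$ be the conditional expectation given that node. At a choice node, differentiation gives
$$\begin{aligned}
A_k&=\mathbb E_kA_{k+1},\\
B_k&=\mathbb E_kB_{k+1}+\beta\operatorname{Var}_kA_{k+1},\\
C_k&=\mathbb E_kC_{k+1}+3\beta\operatorname{Cov}_k(A_{k+1},B_{k+1})+\beta^2\,\mathbb E_k(A_{k+1}-A_k)^3.
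\end{aligned}$$
At a chance node, only the first term of each line is present. At a leaf, $A=\pm1$ and $B=C=0$.

Thus $(A_k)$ is a martingale in $[-1,1]$. From any node, the expected sum of its squared increments is at most 1. It follows that $0\le B_k\le\beta$ and that $(B_k)$ is a supermartingale. Consequently,
$$\operatorname{Var}_kB_{k+1}\le\mathbb E_k(\beta-B_{k+1})^2-(\beta-B_k)^2.$$
Telescoping gives $\sum_k\mathbb E\operatorname{Var}_kB_{k+1}\le\beta^2$.

By the Cauchy–Schwarz inequality, the covariance terms contribute at most $3\beta^2$ to the third derivative at the root. Since $|A_{k+1}-A_k|\le2$, the cubic terms contribute at most $2\beta^2$. ∎

For $\varphi:\{-1,0,1\}\to\mathbb R$, put $\theta^\varphi_{t,j}=\varphi(U_t^j)/\sqrt D$ and
$$\operatorname{val}(\varphi)=\tfrac1n\,\mathbb E\,F(\theta^\varphi).$$
The encoder knows $U^n$. Hence $\operatorname{val}(\varphi)$ is its best utility against $\tau$ when $\varphi$ replaces $\varphi_{\mathsf e}$.

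**Lemma 5 (Invariance).** Let $\varphi$ and $\varphi'$ have mean 0 and variance 1, and be bounded by $\sqrt2$ in absolute value. Then
$$\operatorname{val}(\varphi)\le\sqrt{2L},\qquad|\operatorname{val}(\varphi)-\operatorname{val}(\varphi')|\le\zeta:=4L^{2/3}D^{-1/6}.$$

*Proof.* Replace the independent centered coordinates of $\theta^\varphi$ by zero, one at a time. Taylor's formula, Lemma 4 and (12) give $\operatorname{val}(\varphi)\le L/\beta+\beta/2$. Take $\beta=\sqrt{2L}$.

Next, replace the coordinates one at a time by those of an independent copy of $\theta^{\varphi'}$. The first two moments agree, and each third absolute moment is at most $\sqrt2D^{-3/2}$. Lemma 4 gives
$$|\mathbb EF_\beta(\theta^\varphi)-\mathbb EF_\beta(\theta^{\varphi'})|\le nD\cdot\frac{5\beta^2}{6}\cdot2\sqrt2\,D^{-3/2}\le\frac{3n\beta^2}{\sqrt D}.$$
Use (12) and take $\beta=L^{1/3}D^{1/6}$. ∎

### C. The bound on the decoder's utility

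Let an $\varepsilon$-equilibrium give utility $a$ to the encoder and $b$ to the decoder. Then $a\le\operatorname{val}(\varphi_{\mathsf e})\le a+\varepsilon$. We may assume $b\ne0$. Define
$$\varphi'=\frac{a\varphi_{\mathsf e}+b\varphi_{\mathsf d}}{\sqrt{a^2+b^2}}.$$
This function satisfies the hypotheses of Lemma 5, because $\varphi_{\mathsf e}$ and $\varphi_{\mathsf d}$ are orthonormal and $\varphi_{\mathsf e}^2+\varphi_{\mathsf d}^2=2$. With weights $\varphi'$, the equilibrium strategy earns $\sqrt{a^2+b^2}$. Therefore
$$\sqrt{a^2+b^2}\le\operatorname{val}(\varphi')\le\operatorname{val}(\varphi_{\mathsf e})+\zeta\le a+\varepsilon+\zeta.$$
Squaring and using $a\le\sqrt{2L}$ gives
$$b^2\le(\varepsilon+\zeta)\big(2\sqrt{2L}+\varepsilon+\zeta\big).$$
For $D\ge L$, we have $\zeta\le4\sqrt L$. As $\varepsilon\to0$, the bound becomes $b^2\le28L^{7/6}D^{-1/6}$. This proves assertion 2. ∎

## Appendix D. Proof of Theorem IV.3

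Throughout, real constants and probabilities are rounded to $n$ bits. This changes all estimates by $o(1)$.

*Converse.* If the equilibrium strategies have polynomial size, so do the deviations used in App. A. Hence $\mathcal E_{\rm poly}\subset\mathcal R$.

*Achievability.* Rescale the utilities to $[0,1]$ and modify the strategies of App. B as follows.

- At the start of the game, the decoder announces a uniform key $k$ of length $\lceil\sqrt n\rceil$.
- In each binding phase, the encoder sends $H_k(\mathbf u)$ over the binary channel, repeating every bit $\lceil n^{1/4}\rceil$ times.
- Test (T2) now requires $H_k(\hat{\mathbf u})$ to equal the received digest.
- The audit uses a positive-rate code with polynomial-time encoding and decoding and vanishing error probability, such as a concatenated code [23].

The cooperative code is a fixed table, so both strategies have polynomial size. Binding now takes $o(n)$ stages, and every term $1/r$ in App. B is replaced by zero. It remains to define $\mathbf u^*$ and to replace Step 1 of Lemma 2.

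Fix a polynomial-size deviation of the encoder and fix a round. Condition on the key, the source, the encoder's random tape, and the complete play up to the end of the binding phase. Let $\pi(\mathbf w)$ be the conditional probability that this round is audited, that $\hat{\mathbf u}=\mathbf w$, and that (T2) holds.

Let $\mathbf u^*$ be the first maximizer of $\pi$. As App. B requires, it is determined before the seed is drawn. It need not be efficiently computable.

Simulate two independent continuations from this state. If both audit this round and pass (T2) with different words, we obtain a collision of $H_k$. With $m=\sum_{\mathbf w}\pi(\mathbf w)$, this has conditional probability
$$m^2-\sum_{\mathbf w}\pi(\mathbf w)^2\ \ge\ \big(m-\pi(\mathbf u^*)\big)^2.$$
Given $k$, the whole simulation is a polynomial-size randomized circuit. By (H) and Jensen's inequality, $\mathbb E[m-\pi(\mathbf u^*)]\to0$.

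The number of rounds is fixed. Hence, with probability $1-o(1)$, every audit that passes (T2) has $\hat{\mathbf u}=\mathbf u^*$. The rest of Lemma 2 applies with $\xi=0$, and Lemma 3 and the summation are unchanged. The $o(1)$ terms now depend on the sequence of deviations, as the definition of $\mathcal E_{\rm poly}$ allows. ∎
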